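\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bH}{\mathbb H}
\newcommand{\fR}{\mathfrak R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\title{On Hall's theorem for rational numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hall proved in 1947 that every real number is a sum of two continued fractions with bounded partial quotients. We prove that a rational number with denominator $q$ is a sum of two finite such fractions with denominators at most $q^{3/2+\varepsilon}$. It is also a sum of three with denominators at most $q^{1+\varepsilon}$, and here the exponent $1$ is best possible.
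\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Statements of the Results}

Write a rational number as
$$
x=[a_0;a_1,\dots,a_k]=a_0+\cfrac1{a_1+\cfrac1{\ddots+\cfrac1{a_k}}},
$$
where $a_0\in\Z$, the other $a_j$ are positive integers, and $a_k\ge2$ if $k\ge1$. Let $\fR_A$ be the set of rationals whose partial quotients $a_1,\dots,a_k$ are all at most $A$. The integer part $a_0$ is unrestricted.

Hall \cite{Hall} showed that every real number is a sum of two continued fractions with partial quotients at most $4$. His summands are in general infinite, even when their sum is rational. Kenyon asked for a finite counterpart in which all the partial quotients used add up to $O(\log q)$, where $q$ is the denominator of the sum. Bourgain \cite{Bourgain} obtained such a representation by an iteration, in which the number of summands grows with $q$. This leaves the following question.

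\begin{prob}\label{prob}
Are there absolute constants $A$, $C$ and $k$ such that every rational with denominator $q$ is a sum of $k$ elements of $\fR_A$ with denominators at most $q^C$? Can one take $k=2$, as in Hall's theorem?
\end{prob}

We answer both parts.

\begin{thm}\label{thm:main}
There is an absolute constant $A$ such that every rational with denominator $q$ is a sum of two elements of $\fR_A$ with denominators at most $q^2$.
\end{thm}

This is contained in a more precise statement.

\begin{thm}\label{thm:two}
For every $\varepsilon>0$ there is an $A=A(\varepsilon)$ such that the following hold for all $q\ge1$.
\begin{enumerate}
\item[(i)] Every reduced fraction $a/q$ is a sum of two elements of $\fR_A$ with denominators at most $q^{3/2+\varepsilon}$.
\item[(ii)] For $H\ge1$, let $E_q(H)$ be the set of reduced residues $a \bmod q$ for which $a/q$ is not a sum of two elements of $\fR_A$ with denominators at most $H$. Then
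\begin{equation}\label{eq:exc}
|E_q(H)|\ll_\varepsilon q^{2+\varepsilon}H^{-1+\varepsilon}.
\end{equation}
\end{enumerate}
\end{thm}

By (ii), for every large $q$, denominators slightly larger than $q$ suffice for almost all numerators. A third summand removes the exceptions.

\begin{thm}\label{thm:three}
For every $\varepsilon>0$ there is an $A=A(\varepsilon)$ such that every rational with denominator $q$ is a sum of three elements of $\fR_A$ with denominators at most $q^{1+\varepsilon}$.
\end{thm}

\begin{rmk}
The exponent $1$ cannot be lowered, however many summands are allowed. Indeed, if $q$ is prime, then it must divide the denominator of some summand.
\end{rmk}

\begin{rmk}
We do not know whether the exponent $3/2$ in Theorem \ref{thm:two}(i) can be replaced by $1$. Our constants $A$ are effective, but much larger than Hall's constant $4$.
\end{rmk}

\begin{rmk}
Zaremba's conjecture asserts that, for some $A$, every positive integer is a denominator in $\fR_A$. Bourgain and Kontorovich \cite{BK} proved this for almost all integers, and Bourgain's iteration rests on their method. Proofs of the conjecture have been announced by Shkredov \cite{Shkredov} for primes and by Zhang \cite{Zhang} in general. The conjecture asks for one numerator for each denominator, whereas Problem \ref{prob} prescribes the numerator. We use none of these theorems.
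\end{rmk}

\begin{rmk}
Theorem \ref{thm:three} shows in particular that every prime $q$ has a multiple, at most $q^{1+\varepsilon}$, which is a denominator in $\fR_A$. This modular form of Zaremba's conjecture was studied by Moshchevitin and Shkredov \cite{MS}, and the exponent $1+\varepsilon$ is due to Shkredov \cite{ShChev}.
\end{rmk}

Kenyon \cite{Kenyon} proved that a $q\times p$ rectangle, $p\ge q$, can be tiled by $p/q+O(\log q)$ squares. Having only two summands, we can attain his bound with tilings of a very restricted kind.

\begin{cor}\label{cor}
Let $p\ge q\ge1$ be integers. A $q\times p$ rectangle can be divided by at most one straight cut so that the Euclidean algorithm tiles the pieces with at most $p/q+O(\log q)$ squares in all. Likewise, $p/q$ is the resistance of a series-parallel network of at most $p/q+O(\log q)$ unit resistors.
\end{cor}

\subsection{Reformulation and Congruence Conditions}\label{sec:reform}

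Let $\cA_q$ be the set of integers $1\le a\le q$ coprime to $q$, and write
$$
\gamma=\begin{pmatrix}\alpha&\beta\\c&d\end{pmatrix},\qquad
\tau(r)=\begin{pmatrix}1&r\\0&1\end{pmatrix}.
$$
For $a,a'\in\cA_q$, set
$$
\Gamma_{a,a'}:=\{\gamma\in\SL_2(\Z):\ \tilde\gamma:=\tau(-a/q)\,\gamma\,\tau(a'/q)\in\SL_2(\Z)\}.
$$
If $\gamma\in\Gamma_{a,a'}$ and $c\ne0$, then
\begin{equation}\label{eq:diff}
\frac aq=\gamma\infty-\tilde\gamma\infty,
\end{equation}
and both fractions on the right have denominator $|c|$. So we seek a $\gamma$ for which both have small partial quotients. We are free to choose $a'$.

Multiplying out, we find that a matrix $\gamma\in\SL_2(\Z)$ lies in $\Gamma_{a,a'}$ if and only if
\begin{equation}\label{eq:cong}
c=qk\ \text{ with }k\in\Z,\qquad a'\alpha-ad-aa'k\equiv0\pmod q .
\end{equation}
In particular,
\begin{equation}\label{eq:czero}
c=0\quad\Longrightarrow\quad a=a'\text{ and $\gamma$ acts as an integer translation.}
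\end{equation}

Put $\Gamma:=\Gamma_{1,1}$. By \eqref{eq:cong}, this group contains the principal congruence subgroup of level $q^2$. It is the stabilizer in $\SL_2(\Z)$ of $q\,\tau(1/q)\Z^2$, a sublattice of index $q^2$ in $\Z^2$. There are $\sum_{m\mid q^2}m$ such sublattices, so for every $\eta>0$,
\begin{equation}\label{eq:index}
[\SL_2(\Z):\Gamma]\ll_\eta q^{2+\eta}.
\end{equation}
For $a\in\cA_q$, choose $k$ with $ak\equiv a-1\pmod q$. Then $\sigma_a:=\left(\begin{smallmatrix}1&0\\qk&1\end{smallmatrix}\right)$ lies in $\Gamma_{1,a}$, and hence
\begin{equation}\label{eq:transport}
\Gamma_{a,a'}=\sigma_a^{-1}\,\Gamma\,\sigma_{a'} .
\end{equation}
Thus all numerators can be studied on the single surface $\Gamma\backslash\bH$, with $a$ corresponding to the cusp $\sigma_a\infty$.

\subsection{An Overview of the Argument}

A rational $x$ has small partial quotients when the geodesic from $\infty$ to $x$ avoids small horoballs at all the other rationals. We need a geodesic which also avoids the translates of these horoballs by $a/q$. Long vertical rays with this property are plentiful, by an interval construction of the kind familiar from Schmidt's work \cite{Schmidt}. The difficulty is to make such a ray end at a rational point.

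To do so, we join two rays whose tips come close together on $\Gamma\backslash\bH$. Hyperbolic triangles are thin, so the angle at which they meet is irrelevant. The surface has area about $q^2$, and one cusp sends out almost $H$ rays of length $\log H$. The pigeonhole principle then gives \eqref{eq:exc}.

For a prescribed numerator this yields only the exponent $2+\varepsilon$. To improve on it, we take rays of length about $2\log q$ from the given cusp, and rays of length about $\log q$ from all the cusps $\sigma_{a'}\infty$. Now two different families have to meet, so we show that each is spread over the surface in the $L^2$ sense.

Two known devices enter here. First, in a positive count we enlarge a set of nearly full dimension to the full set, and lose only a small power; this is done in \cite[\S\S5--6]{BK}. Second, we follow an elementary $L^2$ bound by a spectral argument, in the spirit of Sarnak and Xue \cite{SX} and Bourgain and Gamburd \cite{BG}. The only substantial external input is Selberg's spectral gap \cite{Selberg}.

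\subsection{Outline of the Paper}

We prove the joining lemma in \S\ref{sec:join} and construct the rays in \S\ref{sec:omega}. Theorem \ref{thm:two}(ii) is proved in \S\ref{sec:exc}. The two $L^2$ estimates occupy \S\S\ref{sec:L2I}--\ref{sec:L2II}. They are combined in \S\ref{sec:main} to give Theorem \ref{thm:two}(i), Theorem \ref{thm:main} and Corollary \ref{cor}. Theorem \ref{thm:three} is proved in \S\ref{sec:three}.

\subsection*{Notation}

We write $\dist$ for hyperbolic distance on the upper half plane $\bH$, and $d\zeta$ for hyperbolic area. We fix $0<\eta\le1/3$, and then an integer $R\ge16$ which exceeds an absolute constant specified in \S\ref{sec:L2II} and satisfies
\begin{equation}\label{eq:R}
R-6\ge R^{1-\eta}.
\end{equation}
Put $\kappa:=1/(2R^2)$. Implied constants may depend on $\eta$ and $R$ unless they are called absolute. They never depend on $q$, on a numerator, or on the level $n$ introduced below.

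\section{Joining Geodesic Rays}\label{sec:join}

For $w=u/v\in\Q\cup\{\infty\}$ in lowest terms, define
$$
h_w(z):=\frac{|vz-u|^2}{\im z}.
$$
A direct computation gives $h_{\gamma w}(\gamma z)=h_w(z)$ for $\gamma\in\SL_2(\Z)$. Since $h_\infty(z)=1/\im z$, it follows that every $\log h_w$ is $1$-Lipschitz. For $w\in\Q$ and real $x$,
\begin{equation}\label{eq:h}
h_w(x+it)=v^2\left(\frac{(x-w)^2}t+t\right),\qquad
\inf_{t>0}h_w(x+it)=2v^2|x-w|.
\end{equation}
Call $z\in\bH$ \textbf{clear} if $h_w\ge\kappa$ on the whole vertical ray $[z,\infty)$, for every $w\in\Q$.

\begin{lem}\label{lem:join}
Let $z,z'$ be clear, and let $\gamma\in\SL_2(\Z)$ satisfy $c\ne0$ and $\dist(z,\gamma z')\le D$. Then $x=\gamma\infty$ and $-x$ both lie in $\fR_A$, with $A=4R^2e^{D+2}$.
\end{lem}

\begin{proof}
Let $w=u/v$ be a rational other than $x$. We have $h_w\ge\kappa$ on $[z,\infty)$. Since $\gamma^{-1}w\ne\infty$, we also have $h_w\ge\kappa$ on $\gamma[z',\infty)=[\gamma z',x)$.

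Each side of a hyperbolic triangle, with ideal vertices allowed, lies within distance $1$ of the union of the other two sides. Cut the quadrilateral with vertices $\infty,z,\gamma z',x$ into two triangles. Every point of the side $(x,\infty)$ is then within $2$ of one of the other three sides, and so within $D+2$ of one of our two rays. By the Lipschitz property and \eqref{eq:h},
\begin{equation}\label{eq:dioph}
2v^2|x-w|\ge\kappa e^{-D-2}.
\end{equation}

Write $x=[a_0;a_1,\dots,a_k]$ and let $1\le j\le k$. The convergent $w=u/v=[a_0;a_1,\dots,a_{j-1}]$ satisfies $0<|x-w|\le1/(a_jv^2)$. Hence $a_j\le2e^{D+2}/\kappa=A$. Finally, \eqref{eq:dioph} is unchanged when $x$ and $w$ are both negated, so the same bound holds for $-x$.
\end{proof}

\begin{lem}\label{lem:size}
Let $z,z'\in\bH$, and let $\gamma\in\SL_2(\Z)$ satisfy $c\ne0$ and $\dist(z,\gamma z')\le D$. Then
\begin{equation}\label{eq:csize}
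c^2\le\frac{e^D}{\im z\cdot\im z'}.
\end{equation}
If moreover $\im z=\im z'$, then
\begin{equation}\label{eq:locate}
\left|\re z'+\frac dc\right|\le\frac{e^{D/2}}{|c|},\qquad
\left|\re z-\frac\alpha c\right|\le\frac{e^{D/2}}{|c|}.
\end{equation}
\end{lem}

\begin{proof}
We have $\im\gamma z'\ge e^{-D}\im z$, that is,
$$
|cz'+d|^2\le e^D\,\frac{\im z'}{\im z}.
$$
Taking the imaginary and real parts of $cz'+d$ gives \eqref{eq:csize} and the first half of \eqref{eq:locate}. For the second half, apply the first to $\gamma^{-1}$.
\end{proof}

\section{Construction of $\Omega_n(r)$}\label{sec:omega}

\subsection{The grids $G_n$}

For $n\ge0$, let
$$
G_n:=\{(j+i)R^{-n}:\ j=0,1,\dots,R^n-1\}\subset\bH .
$$
To $z=(j+i)R^{-n}$ attach the interval $I(z)=[jR^{-n},(j+1)R^{-n}]$. The \textbf{children} of $z$ are the $R$ points of $G_{n+1}$ whose intervals lie in $I(z)$.

Moving first horizontally and then vertically, we see that
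\begin{equation}\label{eq:child}
\dist(z,z_1)\le\log R+1\quad\text{for every child $z_1$ of $z$}.
\end{equation}
Also, distinct points $z,z'\in G_n+\Z$ have $\cosh\dist(z,z')\ge3/2$, and therefore
\begin{equation}\label{eq:sep}
\dist(z,z')>\tfrac12 .
\end{equation}

\subsection{Pruning the grids}

\begin{prop}\label{prop:omega}
For every rational $r$ there are sets $\Omega_n(r)\subset G_n$, with $\Omega_0(r)=G_0$, having the following properties.
\begin{enumerate}
\item The set $\Omega_{n+1}(r)$ consists of exactly $R-6$ children of each point of $\Omega_n(r)$.
\item If $z\in\Omega_n(r)$, then both $z$ and $z-r$ are clear.
\end{enumerate}
\end{prop}

\begin{proof}
For $n\ge1$, let $F_n$ be the set of reduced fractions $u/v$ with
$$
R^{n-2}\le4v^2<R^{n-1}.
$$
Distinct elements of $F_n$ differ by more than $4R^{1-n}$.

Suppose that $\Omega_{n-1}(r)$ has been chosen, and let $z$ belong to it. The real numbers within $R^{-n}$ of $I(z)$ form an interval of length at most $3R^{1-n}$. This interval contains at most one point of $F_n$ and at most one of $r+F_n$. Each of these points is at distance less than $R^{-n}$ from the intervals of at most three children. We may therefore keep $R-6$ children whose intervals are at distance at least $R^{-n}$ from $F_n\cup(r+F_n)$. This defines $\Omega_n(r)$.

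Now let $z\in\Omega_n(r)$, $x=\re z$, $t\ge R^{-n}$, and $w=u/v\in\Q$. If $4v^2\ge R^{n-1}$, then \eqref{eq:h} gives
$$
h_w(x+it)\ge v^2t\ge\frac1{4R}\ge\kappa .
$$
Otherwise $w\in F_j$ for some $2\le j\le n$. As $x$ lies in the interval of a point of $\Omega_j(r)$, we have $|x-w|\ge R^{-j}\ge1/(4R^2v^2)$. Thus $h_w(x+it)\ge2v^2|x-w|\ge\kappa$.

This shows that $z$ is clear. The proof for $z-r$ is the same, with $r+F_j$ in place of $F_j$.
\end{proof}

By \eqref{eq:R}, these sets are nearly as large as the grids:
\begin{equation}\label{eq:size}
|\Omega_n(r)|=(R-6)^n\ge R^{(1-\eta)n}.
\end{equation}

\subsection{A criterion for representation}

\begin{prop}\label{prop:crit}
Let $a,a'\in\cA_q$, $z\in\Omega_n(a/q)$ and $z'\in\Omega_{n'}(a'/q)$. Suppose that some $\gamma\in\Gamma_{a,a'}$ with $c\ne0$ satisfies $\dist(z,\gamma z')\le D$. Then $a/q$ is a sum of two elements of $\fR_A$, where $A=4R^2e^{D+2}$, and both have denominator
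$$
|c|\le e^{D/2}R^{(n+n')/2}.
$$
\end{prop}

\begin{proof}
Lemma \ref{lem:join} gives $\gamma\infty\in\fR_A$. The points $z-a/q$ and $z'-a'/q$ are also clear, and
$$
\dist\big(z-a/q,\ \tilde\gamma(z'-a'/q)\big)=\dist(z,\gamma z')\le D .
$$
A second application of the lemma gives $-\tilde\gamma\infty\in\fR_A$. Now use \eqref{eq:diff} and \eqref{eq:csize}.
\end{proof}

\section{The Exceptional Numerators}\label{sec:exc}

The set
$$
\cK:=\{z\in\bH:\ h_w(z)\ge\kappa\text{ for all }w\in\Q\cup\{\infty\}\}
$$
is invariant under $\SL_2(\Z)$ and contains every $\Omega_n(r)$. Its intersection with the standard fundamental domain lies below height $1/\kappa$, and so is covered by $O(1)$ balls of radius $1/4$.

Consequently, if $\Lambda$ is a subgroup of finite index in $\SL_2(\Z)$, then $\cK$ can be partitioned into $O([\SL_2(\Z):\Lambda])$ sets, which we call \textbf{$\Lambda$-cells}, with the following property. Whenever $z,z'$ lie in the same cell, there is a $\gamma\in\Lambda$ with $\dist(z,\gamma z')\le1/2$.

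\begin{proof}[Proof of Theorem \ref{thm:two}(ii)]
Take $\eta\le\varepsilon$ and $A\ge4R^2e^{5/2}$. The claim is trivial for $H<2$. For $H\ge2$, let $n\ge0$ be maximal with $2R^n\le H$. Consider the points
$$
\sigma_az,\qquad a\in E_q(H),\quad z\in\Omega_n(a/q).
$$

Suppose that two distinct pairs $(a,z)$ and $(a',z')$ give points in the same $\Gamma$-cell. By \eqref{eq:transport}, there is a $\gamma\in\Gamma_{a,a'}$ with $\dist(z,\gamma z')\le1/2$. If $c=0$, then \eqref{eq:czero} and \eqref{eq:sep} force $(a,z)=(a',z')$. So $c\ne0$, and Proposition \ref{prop:crit} represents $a/q$ with denominators at most $e^{1/4}R^n\le H$. This contradicts $a\in E_q(H)$.

Hence there are no more pairs than cells. By \eqref{eq:index} and \eqref{eq:size},
\begin{equation}\label{eq:exceta}
|E_q(H)|\ll q^{2+\eta}R^{-(1-\eta)n}\ll q^{2+\eta}H^{-1+\eta},
\end{equation}
which gives \eqref{eq:exc}.
\end{proof}

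\section{$L^2$ Analysis I: Counting}\label{sec:L2I}

Let $V$ be the area of $\Gamma\backslash\bH$, so that $V\ll q^{2+\eta}$ by \eqref{eq:index}. Norms and inner products refer to the probability measure $d\zeta/V$ on this surface. Let $v_T=2\pi(\cosh T-1)$ be the area of a ball of radius $T$, and set
$$
k_T(\zeta,z):=v_T^{-1}\,\mathbf 1_{\{\dist(\zeta,z)\le T\}},\qquad
b_z(\zeta):=V\sum_{\gamma\in\Gamma/\{\pm1\}}k_1(\zeta,\gamma z).
$$
Unfolding shows that $b_z$ has mean $1$, and that
\begin{equation}\label{eq:bb}
\langle b_z,b_{z'}\rangle\ll V\cdot\#\{\gamma\in\Gamma:\ \dist(z,\gamma z')\le2\}.
\end{equation}

In this section and the next, $\cA$ is either a one-element subset of $\cA_q$ or all of $\cA_q$. The tips of the rays from the corresponding cusps have smoothed density
$$
f_{\cA,n}:=\frac1{|\cA|(R-6)^n}\sum_{a\in\cA}\ \sum_{z\in\Omega_n(a/q)}b_{\sigma_az}.
$$
This is a nonnegative function of mean $1$.

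\begin{prop}\label{prop:count}
For all $n\ge0$,
$$
\|f_{\cA,n}\|^2\ll q^\eta R^{2\eta n}\left(1+\frac{q^2}{|\cA|R^n}\right).
$$
\end{prop}

\begin{proof}
Expand the square and apply \eqref{eq:bb} and \eqref{eq:transport}. All terms are nonnegative, so we may enlarge each $\Omega_n(a/q)$ to $G_n$. This gives
$$
\|f_{\cA,n}\|^2\ll\frac{V\,\cN}{|\cA|^2(R-6)^{2n}},
$$
where $\cN$ is the number of tuples $(a,a',z,z',\gamma)$ with
$$
a,a'\in\cA,\qquad z,z'\in G_n,\qquad\gamma\in\Gamma_{a,a'},\qquad\dist(z,\gamma z')\le2 .
$$
In view of \eqref{eq:size}, it is enough to prove
\begin{equation}\label{eq:N}
\cN\ll|\cA|R^n+\frac{|\cA|^2R^{2n}}{q^2}.
\end{equation}

By \eqref{eq:czero} and \eqref{eq:sep}, the tuples with $c=0$ contribute $O(|\cA|R^n)$. For the others we may assume $c>0$. Then $c=qk$, where $1\le k\le eR^n/q$ by \eqref{eq:csize}. Since $\alpha\equiv\bar d\pmod q$, with $\bar d$ the inverse of $d$, condition \eqref{eq:cong} becomes
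\begin{equation}\label{eq:cong2}
a'(\bar d-ak)\equiv ad\pmod q .
\end{equation}

Fix $a,a',k$ and the class of $d$ modulo $c$. By \eqref{eq:locate}, we have $|\re z'+d/c|\le e/c$. The real parts of the points of $G_n+\Z$ are spaced $R^{-n}$ apart, and $c\le eR^n$. So there are $O(R^n/c)$ choices for the pair $(z',d)$. The bottom row $(c,d)$ determines $\gamma$ up to an integer translation on the left. By \eqref{eq:sep}, there are $O(1)$ choices for this translation and for $z$.

Each class of $d$ modulo $q$ splits into $k$ classes modulo $c$, and $kR^n/c=R^n/q$. Thus the tuples with $c\ne0$ contribute
$$
\ll\frac{R^n}q\cdot\#\big\{(a,a',d\bmod q,k):\ 1\le k\le eR^n/q,\ \eqref{eq:cong2}\text{ holds}\big\}.
$$

If $\cA=\{a\}$, then $d$ determines $k$ modulo $q$. The last cardinality is then at most $q(eR^n/q^2+1)$, which gives \eqref{eq:N}.

If $\cA=\cA_q$, then $(a,d,k)$ determines at most one $a'$, because the right side of \eqref{eq:cong2} is a unit. The cardinality is then at most $|\cA|^2eR^n/q$, and \eqref{eq:N} follows again.
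\end{proof}

\section{$L^2$ Analysis II: The Spectral Gap}\label{sec:L2II}

Proposition \ref{prop:count} misses a bounded norm by a small power of $q$. We cannot afford this loss, since it would reappear in the partial quotients. It is removed by lengthening the rays slightly.

For a function $f$ on $\Gamma\backslash\bH$, let
$$
M_Tf(\zeta):=\int_{\bH}k_T(\zeta,\zeta')f(\zeta')\,d\zeta' .
$$
Selberg's theorem \cite{Selberg} states that, for every congruence subgroup of $\SL_2(\Z)$, the spectrum of the Laplacian on square-integrable functions of mean zero lies in $[3/16,\infty)$. Write a point of this spectrum as $s(1-s)$, with $1/2\le\re s\le3/4$. There $M_T$ acts by the average of the spherical function $\varphi_s$ over a ball of radius $T$; see \cite[Chapters 1 and 7]{Iwaniec}. Since $|\varphi_s(t)|\le\varphi_{3/4}(t)\ll e^{-t/4}$, there is an absolute constant $C_0$ such that
\begin{equation}\label{eq:gap}
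\|M_Tf-1\|\le C_0e^{-T/4}\|f\|
\end{equation}
for all $T\ge1$ and all $f$ of mean $1$.

\begin{lem}\label{lem:step}
There is an absolute constant $C_1$ such that, if $R$ exceeds an absolute constant, then
$$
\|f_{\cA,n+1}\|\le C_1+R^{-1/5}\|f_{\cA,n}\|\qquad(n\ge0).
$$
\end{lem}

\begin{proof}
Put $T=\log R+3$. Let $z\in\Omega_n(a/q)$, and let $z_1,\dots,z_{R-6}$ be its children in $\Omega_{n+1}(a/q)$. We claim that for all $\zeta\in\bH$,
\begin{equation}\label{eq:dom}
\frac1{R-6}\sum_jk_1(\zeta,z_j)\le C_1\int_{\bH}k_T(\zeta,\zeta')k_1(\zeta',z)\,d\zeta' .
\end{equation}
By \eqref{eq:sep}, the left side is $O(1/R)$, with an absolute constant. If it is nonzero, then \eqref{eq:child} gives $\dist(\zeta,z)\le T-1$. In that case the integral on the right equals $1/v_T$, which is at least an absolute constant times $1/R$. This proves \eqref{eq:dom}.

Translate \eqref{eq:dom} by the elements of $\Gamma\sigma_a$, sum, and average over $a$ and $z$. We obtain the pointwise bound
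$$
0\le f_{\cA,n+1}\le C_1M_Tf_{\cA,n}.
$$
By \eqref{eq:gap}, it follows that $\|f_{\cA,n+1}\|\le C_1+C_0C_1R^{-1/4}\|f_{\cA,n}\|$. So it suffices to take $R\ge(C_0C_1)^{20}$.
\end{proof}

\begin{prop}\label{prop:flat}
There is a constant $B=B(\eta,R)$ such that
$$
\|f_{\cA,n}\|\le B\qquad\text{whenever}\qquad R^{n-1}\ge\frac{q^{2+15\eta}}{|\cA|}.
$$
\end{prop}

\begin{proof}
Let $n_0\ge0$ be minimal with $|\cA|R^{n_0}\ge q^2$. Then $R^{n_0}\le Rq^2/|\cA|$, and Proposition \ref{prop:count} gives $\|f_{\cA,n_0}\|\ll q^{3\eta}$. For $n$ in the stated range we have $R^{n-n_0}\ge q^{15\eta}$. Iterating Lemma \ref{lem:step}, we find
$$
\|f_{\cA,n}\|\le\frac{C_1}{1-R^{-1/5}}+R^{-(n-n_0)/5}\|f_{\cA,n_0}\|\ll1 .\qedhere
$$
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:two}}\label{sec:main}

It remains to prove part (i) of Theorem \ref{thm:two}. Theorem \ref{thm:main} is its special case $\varepsilon=1/2$.

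\begin{proof}[Proof of Theorem \ref{thm:two}(i)]
We may assume that $\varepsilon\le1$ and $a\in\cA_q$. Take $\eta=\varepsilon/32$. With $B$ as in Proposition \ref{prop:flat}, choose an integer $D\ge3$, independent of $q$, such that
$$
C_0e^{-(D-2)/4}B^2<1 .
$$

Let $n'$ be the least integer with $R^{n'-1}\ge q^{2+15\eta}/|\cA_q|$. Let $n$ be the least integer with $R^{n-1}\ge q^{2+15\eta}$ and $n>n'+D$. Since $|\cA_q|\gg q^{1-\eta}$, we have
\begin{equation}\label{eq:levels}
R^{n'}\ll q^{1+16\eta},\qquad R^n\ll q^{2+15\eta}.
\end{equation}
By Proposition \ref{prop:flat}, the functions $f=f_{\{a\},n}$ and $f'=f_{\cA_q,n'}$ have norm at most $B$. Hence \eqref{eq:gap} gives
$$
\langle M_{D-2}f,f'\rangle\ge1-C_0e^{-(D-2)/4}B^2>0 .
$$
So the supports of $f$ and $f'$ come within distance $D-2$ of each other. By \eqref{eq:transport}, there exist
$$
a'\in\cA_q,\qquad z\in\Omega_n(a/q),\qquad z'\in\Omega_{n'}(a'/q),\qquad\gamma\in\Gamma_{a,a'}
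$$
with $\dist(z,\gamma z')\le D$.

If $c$ were zero, then $\gamma$ would preserve imaginary parts, and this distance would be at least $(n-n')\log R>D$. Therefore $c\ne0$. By Proposition \ref{prop:crit} and \eqref{eq:levels}, the fraction $a/q$ is a sum of two elements of $\fR_A$, with $A=4R^2e^{D+2}$, whose denominators are $O(q^{3/2+16\eta})$.

This is at most $q^{3/2+\varepsilon}$ once $q$ exceeds some $q_0(\varepsilon)$. For $q\le q_0$, write $a/q=a/q+0$ and increase $A$ to at least $q_0$.
\end{proof}

\subsection{Proof of Corollary \ref{cor}}

By Theorem \ref{thm:main}, we can write $p/q=x+y$, where $x,y\in\fR_A$ have denominators at most $q^2$. Moving an integer from one summand to the other, we may assume that $0\le x<1$. Then $y>0$.

Each expansion has $O(\log q)$ partial quotients after its integer part. So all the terms of the two expansions, integer parts included, add up to at most $p/q+O(\log q)$.

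For a positive rational $\xi=[a_0;a_1,\dots,a_k]$, the Euclidean algorithm tiles a $q\times q\xi$ rectangle with $a_0+\dots+a_k$ squares. Connecting the same number of unit resistors, in groups alternately in series and in parallel, gives resistance $\xi$. Apply this to $y$, and to $x$ if $x\ne0$. Then place the two rectangles side by side, and connect the two networks in series. \qed

\section{Proof of Theorem \ref{thm:three}}\label{sec:three}

We first find one small multiple of $q$ which is the denominator of many elements of $\fR_A$. Throughout this section, $A\ge4R^2e^{5/2}$.

\begin{prop}\label{prop:many}
For every $q$ there is a multiple $N$ of $q$, with $N\ll q^{1+3\eta}$, such that $\gg q^{1-5\eta}$ elements of $\fR_A\cap[0,1)$ have denominator $N$.
\end{prop}

\begin{proof}
Let $\Lambda=\Gamma_0(q)$ be the group of matrices in $\SL_2(\Z)$ with $q\mid c$. There are $O(q^{1+\eta})$ $\Lambda$-cells. Let $n$ be minimal such that $(R-6)^n$ is at least twice their number. By \eqref{eq:size}, and because $\eta\le1/3$,
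$$
R^n\ll q^{(1+\eta)/(1-\eta)}\le q^{1+3\eta}.
$$

At least half of the points $z\in\Omega_n(0)$ share a cell with another point $z'\in\Omega_n(0)$. For each such $z$, choose $z'$ and $\gamma\in\Lambda$ with $\dist(z,\gamma z')\le1/2$. By \eqref{eq:sep}, we have $c\ne0$. Lemmas \ref{lem:join} and \ref{lem:size} show that $x=\gamma\infty$ lies in $\fR_A$, and that
$$
q\le|c|\le2R^n,\qquad|\re z-x|\le2/q .
$$

It follows that a given class $x\bmod1$ arises from $O(R^n/q)$ points $z$. The number of classes obtained is therefore
$$
\gg\frac{q\,(R-6)^n}{R^n}\ge qR^{-\eta n}\gg q^{1-2\eta}.
$$
Their denominators are multiples of $q$ not exceeding $2R^n$, and there are $O(q^{3\eta})$ such multiples. Take for $N$ the one that occurs most often.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
We may assume that $\varepsilon\le1$. Take $\eta=\varepsilon/16$ and $H=q^{1+\varepsilon}$, and let $N$ be given by Proposition \ref{prop:many}. As $x$ runs over the fractions provided there, the differences $a/q-x$ occupy $\gg q^{1-5\eta}$ classes in $\frac1N\Z/\Z$.

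On the other hand, apply \eqref{eq:exceta} to each divisor of $N$. The number of classes in $\frac1N\Z/\Z$ that are not sums of two elements of $\fR_A$ with denominators at most $H$ is
$$
\sum_{m\mid N}|E_m(H)|\ll N^{2+\eta}H^{-1+\eta}\ll q^{1+10\eta-\varepsilon}=q^{1-6\eta}.
$$

So for large $q$, one of the differences $a/q-x$ is such a sum. For large $q$ we also have $N\le H$, so $x$ serves as the third summand. The remaining values of $q$ are covered by increasing $A$, as in \S\ref{sec:main}.
\end{proof}

\end{document}
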